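\documentclass[11pt,a4paper]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Zl{\mathbb{Z}_{(p)}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\Com{\mathsf{Com}}
\def\End{\mathsf{End}}
\def\Map{\mathsf{Map}}
\def\Ext{\mathsf{Ext}}
\def\Sym{\mathsf{Sym}}
\def\Tot{\mathsf{Tot}}
\def\TAQ{\mathsf{TAQ}}
\def\tmf{\mathsf{tmf}}
\DeclareMathOperator*{\colim}{colim}
\def\ra{\rightarrow}
\def\leq{\leqslant}
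\def\geq{\geqslant}

\begin{document}
\title[Constructing and classifying ramified extensions]{Constructing and
classifying ramified extensions of commutative ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A root of any monic polynomial can be adjoined to any $p$-local commutative
ring spectrum, provided that one adds a trivial sheet and rescales the
multiplication by a power of $p$. Neither proviso can be dropped. We deduce
this from a lifting theorem: a non-unital $E_\infty$-multiplication over the
integers lifts to the sphere spectrum after such a rescaling. As an
application we determine exactly which number fields are the generic fibers
of finite commutative algebras over the sphere. No Galois extension of $\Q$
other than $\Q$ occurs, but infinitely many cubic fields do. We also classify
the \'etale generic fibers of finite algebras over Lubin--Tate spectra of all
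heights.
\end{abstract}
\maketitle

\section{Introduction}

In number theory, ramified extensions are easy to produce. One adjoins a root
of a monic polynomial to a ring of integers, and the result is \'etale away
from the discriminant. Over $\Z$ ramification is even unavoidable: by
Minkowski's theorem every number field other than $\Q$ ramifies at some prime.

For commutative ring spectra, that is, $E_\infty$-ring spectra, there is a
good supply of unramified extensions. Every \'etale $\pi_0A$-algebra lifts
uniquely to an \'etale $A$-algebra \cite[Theorem 7.5.0.6]{HA}, and Rognes'
Galois theory \cite{Rog} provides further examples. It also contains a
version of Minkowski's theorem: the sphere spectrum $S$ has no non-trivial
connected Galois extension. H\"oning and Richter \cite{HR} develop tools for
recognizing ramification and for telling tame from wild ramification. They
apply them to maps that arise in K-theory, in topological modular forms and
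from classifying spaces. We address the question that precedes theirs: which
ramified extensions exist?

Most of the known answers are negative. Schw\"anzl, Vogt and Waldhausen
\cite{SVW} show that $\Z[i]$ does not lift to a commutative algebra over the
sphere. Hopkins' power operations \cite{Ho} prevent the adjunction of a
primitive $p$th root of unity to $K(1)$-local rings at odd primes, and
Devalapurkar \cite{De} extends this to higher heights. Constructions of
ramified extensions need extra input or lose commutativity. Lawson \cite{La}
adjoins roots to \emph{strict} units, and Ausoni, Bay{\i}nd{\i}r and Moulinos
\cite{ABM} adjoin roots to more general elements but obtain only
$E_1$-rings. Spherical group rings such as $S[C_p]$ are commutative and
ramified, but their generic fibers are products of cyclotomic fields.

We show that, up to isogeny, group rings are typical and the restriction to
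cyclotomic fields is not. Let $R$ be a commutative algebra over a ring
$\Lambda$, not necessarily with a unit. We write $\Lambda \ltimes_N R$ for
$\Lambda \oplus R$ with the product
\[ (a,r)(a',r') = (aa',\ ar' + a'r + p^N rr'). \]
If $R$ has a unit, then $(a,r) \mapsto (a, a+p^Nr)$ is a ring map
\begin{equation} \label{eq:order}
\Lambda \ltimes_N R \ra \Lambda \times R
\end{equation}
that becomes an isomorphism after inverting $p$. If $R$ also has no
$p$-torsion, it identifies $\Lambda \ltimes_N R$ with the ring of pairs that
are congruent modulo $p^NR$. For instance,
$\Z[C_2] = \Z \ltimes_1 \Z$ at $p=2$.

Our main construction is Theorem \ref{thm:roots}. Let $A$ be \emph{any}
$p$-local commutative ring spectrum and let $f$ be \emph{any} homogeneous
monic polynomial over $\pi_*A$ in a variable of non-negative even degree. Then
there is a commutative $A$-algebra $B$, finite and free as an $A$-module,
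with
\[ \pi_*B \cong \pi_*A \ltimes_N \pi_*A[x]/(f). \]
The exponent $N$ depends only on the degrees of $f$ and $x$. Over the sphere
the exponent $5$ always suffices: for every commutative $\Zl$-algebra $R$ that
is free as a module, the Moore spectrum of $\Zl \ltimes_5 R$ is a commutative
ring spectrum (Theorem \ref{thm:moore}). Thus every $p$-adic field, however
wildly ramified, appears in the generic fiber of a finite extension of the
$p$-complete sphere.

The trivial sheet is also the only obstruction, and this leads to complete
classifications. Let $K$ be a number field, or a finite product of number
fields. In Theorem \ref{thm:fields} we prove that $K$ is the rationalization
of a finite commutative $S$-algebra if and only if the following holds:
\begin{quote}
For every prime $\mathfrak{P}$ of $K$ there is an \emph{unramified} prime
$\mathfrak{q}$ of $K$ over the same rational prime whose residue degree
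divides that of $\mathfrak{P}$.
\end{quote}
The answer is the same over $ko$, $ku$ and $\tmf$. No quadratic field
qualifies. On the other hand, $S \vee S \vee S$ carries an $E_\infty$-structure
whose ring $\pi_0$ is an order in the field $\Q[x]/(x^3-x-1)$. Theorem
\ref{thm:lt} is the corresponding result for Lubin--Tate spectra. The
necessity of these conditions follows from known facts: it is an argument
with Frobenius lifts in the spirit of Borger and de Smit \cite{BdS}, and at
higher heights an application of the chromatic Nullstellensatz \cite{BSY}. The
new part is their sufficiency.

All existence statements rest on Theorem \ref{thm:lift}, which lifts
commutative multiplications from $H\Z$ to $S$. The closest earlier work is
Burklund's construction of $E_n$-structures on Moore spectra \cite{Bu}. We
take from it the idea of paying for coherence with Adams filtration. There,
the required power of $p$ grows with $n$, and it has to, because $S/p^N$ is
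never an $E_\infty$-ring. We reach $n=\infty$ with a fixed power of $p$. The
obstructions to an $E_\infty$-structure in arity $r$ involve homotopy fixed
points for $\Sigma_r$ (compare Robinson \cite{Rob}), and these destroy
connectivity estimates. In \ref{subsec:pd} we replace them by homotopy
orbits. This amounts to asking for divided powers, a notion familiar from
Koszul duality \cite{FG,BCN}. In \ref{subsec:integers} we construct divided
powers over $\Zl$ by controlling denominators, and in \ref{subsec:adams} and
\ref{subsec:lift} we carry them to the sphere.

Throughout, $p$ is a prime, and we work with $\infty$-categories. A spectrum
is $n$-connective if its homotopy groups vanish in degrees less than $n$.

\section{Lifting multiplications to the sphere}

\subsection{Divided powers for operads} \label{subsec:pd}

By an operad we mean an operad in spectra with $\cP(0) = *$; see \cite{Ha} for
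foundations. We write $\cP \wedge \cQ$ for the aritywise smash product. Its
unit is the operad $\Com$ with $\Com(r) = S$ for $r \geq 1$. A commutative
ring spectrum $A$ gives an operad $A \wedge \Com$, and we abbreviate
$(A \wedge \Com) \wedge \cP$ to $A \wedge \cP$. We identify operads in abelian
groups with operads whose terms are concentrated in degree zero.

An object $X$ of a stable presentably symmetric monoidal $\infty$-category has
an endomorphism operad with $\End(X)(r) = F(X^{\wedge r},X)$ for $r \geq 1$.
Maps $\Com \ra \End(X)$ are non-unital commutative algebra structures on $X$.
Adding a unit turns them into augmented commutative algebras. The
\emph{product} of a map $\Com \ra \cP$ is the image of $1$ in $\pi_0\cP(2)$.

We build $\Com$ one arity at a time. Let $\cC_1$ be the initial operad. Given
a map $\cC_{r-1} \ra \Com$ that is an equivalence in arities less than $r$,
let $T_r$ be the cofiber of $\cC_{r-1}(r) \ra S$. It is a spectrum with
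$\Sigma_r$-action. Form $\cC_r$ by attaching an operadic cell along
$\Sigma^{-1}T_r \ra \cC_{r-1}(r)$. Then $\cC_r \ra \Com$ is an equivalence in
arities at most $r$, and $\Com = \colim_r \cC_r$.

The spectrum $\Sigma T_r$ is the $r$th term of the bar construction of $\Com$,
which is given by the partition complex \cite{Ch}. Let $L_r$ be the
Spanier--Whitehead dual of $T_r$. We use the following standard description
\cite{Ch,Fr}: $L_r$ is a wedge of $(r-1)!$ spheres of dimension $2-r$, and
$M_r = H_{2-r}(L_r)$ is the Lie representation of $\Sigma_r$ up to a sign
twist. In particular, $M_r$ is free over $\Z[\Sigma_{r-1}]$. In low arities
the definition gives $L_2 = S$ and $M_3 = \Z^3/\Z(1,1,1)$ with the permutation
action.

The cell attachment yields a fiber sequence, natural in $\cP$,
\begin{equation} \label{eq:tower}
\Map(\cC_r,\cP) \ra \Map(\cC_{r-1},\cP) \ra
\Omega^{\infty}\Sigma (L_r \wedge \cP(r))^{h\Sigma_r}.
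\end{equation}

Let $\mathbb{E}_k$ be the operad of suspension spectra of the spaces of little
$k$-cubes, in positive arities. It comes with compatible maps
$\mathbb{E}_k \ra \mathbb{E}_{k+1} \ra \Com$.

\begin{defn}
For an operad $\cP$ we set
\[ \cD_r(\cP) = \colim_k \Map(\cC_r, \mathbb{E}_k \wedge \cP)
   \quad \text{and} \quad \cD(\cP) = \lim_r \cD_r(\cP). \]
We call a point of $\cD(\cP)$ a \emph{divided power structure} in $\cP$.
\end{defn}

The order of the limit and the colimit matters: $k$ may grow with the arity.
The maps $\mathbb{E}_k \ra \Com$ induce a natural map
\begin{equation} \label{eq:forget}
\cD(\cP) \ra \lim_r \Map(\cC_r,\cP) = \Map(\Com,\cP).
\end{equation}

\begin{lem} \label{lem:tower}
The space $\cD_1(\cP)$ is contractible, and for $r \geq 2$ there are natural
fiber sequences
\[ \cD_r(\cP) \ra \cD_{r-1}(\cP) \ra
   \Omega^{\infty}\Sigma (L_r \wedge \cP(r))_{h\Sigma_r}. \]
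They map to the sequences \eqref{eq:tower}, by the norm map on the third term.
\end{lem}
\begin{proof}
Apply \eqref{eq:tower} to $\mathbb{E}_k \wedge \cP$. The configuration space
of $r$ points in $\mathbb{R}^k$ is equivariantly equivalent to a finite free
$\Sigma_r$-complex. Therefore the norm map
\[ (L_r \wedge \mathbb{E}_k(r) \wedge \cP(r))_{h\Sigma_r} \ra
   (L_r \wedge \mathbb{E}_k(r) \wedge \cP(r))^{h\Sigma_r} \]
is an equivalence. Filtered colimits preserve fiber sequences and homotopy
orbits, and $\colim_k \mathbb{E}_k(r) \simeq S$. This gives the fiber
sequence. The last claim is the naturality of the norm.
\end{proof}

In particular, $\cD_r(\cP)$ only depends on the arities $2,\ldots,r$ of $\cP$,
and $\cD_2(\cP) = \Omega^\infty (\cP(2)_{h\Sigma_2})$. We say that a divided
power structure \emph{begins with} $m \in \pi_0\cP(2)$ if its image in
$\pi_0(\cP(2)_{h\Sigma_2})$ is the class of $m$. Its image under
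\eqref{eq:forget} then has product $m + \tau m$, where $\tau \in \Sigma_2$ is
the transposition.

\begin{lem} \label{lem:conn}
Let $\cP \ra \cQ$ be a map of operads whose fiber $F(r)$ in arity $r$ is
$(r-2)$-connective for all $r \geq 3$. Let $m \in \pi_0\cP(2)$. If $\cQ$ has a
divided power structure that begins with the image of $m$, then $\cP$ has one
that begins with $m$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:tower} there is a fiber sequence
\[ \cD_r(\cP) \ra \cD_{r-1}(\cP) \times_{\cD_{r-1}(\cQ)} \cD_r(\cQ) \ra
   \Omega^\infty \Sigma (L_r \wedge F(r))_{h\Sigma_r}. \]
For $r \geq 3$ the spectrum $L_r \wedge F(r)$ is connective, and so are its
homotopy orbits. Hence the base is connected and the first map is surjective
on components. Start with the class of $m$ in $\cD_2(\cP)$ and lift the given
structure one arity at a time.
\end{proof}

\subsection{Divided powers over the integers} \label{subsec:integers}

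Next we need one divided power structure to start from. The obstruction groups
do not vanish in this case, but they have small exponents.

\begin{lem} \label{lem:exponent}
For $r \geq 3$ the group $H_{r-3}(\Sigma_r; M_r)$ is annihilated by $r$.
\end{lem}
\begin{proof}
For $r = 3$ the coinvariants of $\Z^3/\Z(1,1,1)$ are $\Z/3\Z$. For $r \geq 4$,
multiplication by $r$ factors via the transfer through
$H_{r-3}(\Sigma_{r-1};M_r)$. This group is zero because $M_r$ is free over
$\Z[\Sigma_{r-1}]$.
\end{proof}

We may thus have to divide by $r$ in arity $r$, and every such denominator
propagates to the higher arities. The point of the next proof is that the
denominators grow only exponentially.

\begin{prop} \label{prop:pd}
The operad $H\Zl \wedge \Com$ has a divided power structure that begins with
$p^2$.
\end{prop}
\begin{proof}
Put $c_1 = 1$ and
\[ c_r = \frac{2\,p^{2(r-1)}}{r!\,(r-2)!} \quad \text{for } r \geq 2. \]
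Then $c_2 = p^2$, and $c_r \in \Zl$ because the $p$-adic valuation of $r!$ is
at most $r-1$. Let $a,b \geq 2$ with $a+b-1 = r$, and write $n = r-1$. We have
\begin{equation} \label{eq:cs}
\frac{c_ac_b}{r\,c_r} = \frac{2}{n}\binom{n}{a}\binom{n}{a-2}
= \binom{n-1}{a-1}\binom{n}{a-2} - \binom{n}{a}\binom{n-1}{a-3} \in \Z.
\end{equation}
For the second equality, write $2 = a-(a-2)$. Hence the groups
$\cA(r) = c_r\Zl$ form a suboperad $\cA$ of $H\Zl \wedge \Com$. It suffices to
find a divided power structure in $\cA$ that begins with $c_2$.

Suppose that $r \geq 3$ and that we have a point of $\cD_{r-1}(\cA)$. The
obstruction to lifting it to $\cD_r(\cA)$ lies in
\[ \pi_{-1}(L_r \wedge \cA(r))_{h\Sigma_r}
   = H_{r-3}(\Sigma_r;M_r) \otimes \cA(r). \]
Define $\cA' \subset \cA$ by $\cA'(r) = r\cA(r)$ and $\cA'(s) = \cA(s)$ for
$s \neq r$. By \eqref{eq:cs} this is again a suboperad. As
$\cD_{r-1}(\cA') \simeq \cD_{r-1}(\cA)$, the obstruction is the image of a
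class in $H_{r-3}(\Sigma_r;M_r) \otimes \cA'(r)$. It is therefore divisible by
$r$, and so it vanishes by Lemma \ref{lem:exponent}.
\end{proof}

\subsection{The Adams filtration} \label{subsec:adams}

We now find an operad over the sphere that is close to being discrete. We use
the multiplicative form of the Adams filtration, as in \cite{GIKR}.

\begin{prop} \label{prop:adams}
For every $b \geq 1$ there is an operad $\cS_b$ with connective terms and a
map $\cS_b \ra S_{(p)} \wedge \Com$ with the following properties.
\begin{enumerate}
\item The map identifies $\pi_0\cS_b(r)$ with $p^{b(r-1)}\Zl \subset \Zl$.
\item We have $\pi_j\cS_b(r) = 0$ for $0 < j < b(r-1)/2$.
\end{enumerate}
\end{prop}
\begin{proof}
The Whitehead tower is a lax symmetric monoidal functor to filtered spectra.
Hence
\[ F^w = \Tot\bigl(\tau_{\geq w}(H\F_p^{\wedge \bullet+1})\bigr),
   \quad w \geq 0, \]
is a filtered commutative ring spectrum, with $F^0$ the $p$-complete sphere
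$S_p$. The spectral sequence of this totalization has as its $E_2$-term the
part $t \geq w$ of the Adams $E_2$-term $\Ext^{s,t}(\F_p,\F_p)$. It converges
completely since these groups are finite.

The Adams $E_2$-term vanishes for $t-s<0$. By the vanishing line
\cite[Theorem 3.4.5]{Ra} it also vanishes for $0 < t-s < s$. A non-zero class
with $t-s = j > 0$ therefore has $t \leq 2j$. So $F^w$ is connective and
$\pi_jF^w = 0$ for $0<j<w/2$. For $t=s$ we see the classes that detect $p^s$
with $s \geq w$. They are not boundaries, since they are not boundaries in the
Adams spectral sequence. Thus $\pi_0F^w = p^w\Z_p \subset \pi_0S_p$.

The spectra $\cR_w = F^{bw} \times_{S_p} S_{(p)}$ form a graded commutative
ring spectrum $\cR$. The cofiber of $S_{(p)} \ra S_p$ is $H(\Z_p/\Zl)$, and
$p^{bw}\Z_p$ surjects onto $\Z_p/\Zl$. Hence $\cR_w$ is connective, has
$\pi_0\cR_w = p^{bw}\Zl$, and has the same higher homotopy groups as $F^{bw}$.

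Let $\cS_b$ be the endomorphism operad of the free graded $\cR$-module on one
generator of weight $1$. Then $\cS_b(r) = \cR_{r-1}$. Forgetting the grading
and extending scalars along $\bigvee_w \cR_w \ra S_{(p)}$ is a symmetric
monoidal functor. It induces the map
$\cS_b \ra \End(S_{(p)}) = S_{(p)} \wedge \Com$.
\end{proof}

\subsection{The lifting theorem} \label{subsec:lift}

\begin{thm} \label{thm:lift}
Let $\delta \geq 0$ be an integer, and let $\cE$ be an operad such that
$\cE(r)$ is $p$-local and $(-\delta r)$-connective for all $r$. Let
$m \in \pi_0\cE(2)$ satisfy $\tau m = m$. Assume that the Hurewicz image of
$m$ is the product of a map of operads $\Com \ra H\Z \wedge \cE$. Then for
every $N \geq 5+4\delta$ there is a map of operads $\Com \ra \cE$ with product
$p^Nm$.
\end{thm}
\begin{proof}
Put $b = 2+4\delta$ and $\lambda = p^{N-b-2}/2$. As $N-b-2 \geq 1$, we have
$\lambda \in \Zl$. Let $\cQ = H\Z \wedge \cE = H\Zl \wedge \cE$, and let
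$\bar m \in \pi_0\cQ(2)$ be the image of $m$.

The given map extends linearly to $H\Zl \wedge \Com \ra \cQ$. Precompose it
with the endomorphism of $H\Zl \wedge \Com$ that multiplies by $\lambda^{r-1}$
in arity $r$. Proposition \ref{prop:pd} then gives a divided power structure
in $\cQ$ that begins with $\lambda p^2 \bar m$.

Dividing by $p^{b(r-1)}$ in arity $r$ identifies the operad $\pi_0\cS_b$ with
$H\Zl \wedge \Com$. So truncation yields a map of operads
\[ \cP := \cS_b \wedge \cE \ra \cQ. \]
Its fiber in arity $r$ is $\tau_{\geq 1}\cS_b(r) \wedge \cE(r)$. By
Proposition \ref{prop:adams} the connectivity of this fiber is at least
\[ (1+2\delta)(r-1) - \delta r = (r-1) + \delta(r-2) \geq r-1. \]
Let $\gamma \in \pi_0\cS_b(2)$ be the class that maps to
$p^b \in \pi_0S_{(p)}$. Then $\gamma \wedge \lambda p^2m \in \pi_0\cP(2)$ maps
to $\lambda p^2\bar m$. By Lemma \ref{lem:conn}, $\cP$ has a divided power
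structure that begins with this class.

Push it forward along $\cP \ra S_{(p)} \wedge \cE \simeq \cE$ and apply
\eqref{eq:forget}. The result is a map $\Com \ra \cE$ with product
$\lambda p^{b+2}(m+\tau m) = p^Nm$.
\end{proof}

\section{Constructing ramification}

\subsection{Extensions of the sphere} \label{subsec:sphere}

Let $W$ be the ring of integers in a finite unramified extension of $\Q_p$. We
denote by $S_W$ the \'etale $S_p$-algebra with $\pi_0S_W = W$. It is finite
and free over $S_p$, and $H\Z \wedge S_W \simeq HW$.

\begin{thm} \label{thm:moore}
Let $A$ be $S_{(p)}$ or $S_W$, and let $\Lambda = \pi_0A$. Let $G$ be a finite
group, possibly trivial. Let $R$ be a commutative $\Lambda$-algebra, not
necessarily unital, on which $G$ acts by algebra automorphisms, and assume
that $R$ is free as a $\Lambda[G]$-module. Then for every $N \geq 5$ there is
an augmented commutative $A$-algebra $B$ with $G$-action such that
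\[ \pi_0B \cong \Lambda \ltimes_N R \]
equivariantly, and such that the augmentation ideal of $B$ is a wedge of
copies of $A \wedge G_+$.
\end{thm}
\begin{proof}
Let $X$ be a wedge of copies of $A \wedge G_+$ with $\pi_0X = R$. Let $\cE$ be
its endomorphism operad in the category of $A$-modules with $G$-action, where
$G$ acts diagonally on smash products. As $X^{\wedge_A r}$ is again a wedge of
copies of $A \wedge G_+$, the spectrum $\cE(r)$ is a product of copies of $X$.
In particular it is connective.

Since $H\Z$ is of finite type, smashing with it preserves products of
connective spectra. So $H\Z \wedge \cE(r)$ is a product of copies of $HR$.
Hence $H\Z \wedge \cE \simeq \pi_0\cE$, and this is the operad of equivariant
$\Lambda$-multilinear operations on $R$. The multiplication $m$ of $R$ defines
a map from $\Com$ to this operad. Apply Theorem \ref{thm:lift} with
$\delta=0$, and set $B = A \vee X$.
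\end{proof}

For trivial $G$ the only hypothesis is that $R$ is a free module. For
non-trivial $G$ we ask for a normal basis. This connects the construction to
the criterion of \cite{HR}, where wild ramification is recognized by a
non-trivial Tate spectrum.

\begin{cor} \label{cor:galois}
Let $L$ be a finite totally ramified Galois extension of $L_0 = W[1/p]$ with
group $G$. There is a finite free commutative $S_W$-algebra $B$ with
$G$-action and an equivariant isomorphism $\pi_0B[1/p] \cong L_0 \times L$,
such that $B^{tG} \simeq *$ if and only if $L/L_0$ is tamely ramified. In the
tame case one can take $\pi_0B = W \ltimes_5 \cO_L$.
\end{cor}
\begin{proof}
Let $\alpha$ generate a normal basis of $L/L_0$. For large $j$ the lattice
$R = W[G] \cdot p^j\alpha$ is closed under multiplication. In the tame case we
can take $R = \cO_L$ by Noether's theorem \cite{No}. Apply Theorem
\ref{thm:moore}. The augmentation ideal is $S_W \wedge G_+$, so
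$B^{tG} \simeq S_W^{tG}$ for the trivial action. This is contractible if $p$
does not divide $|G|$. Otherwise it maps to the non-zero ring spectrum
$HW^{tG}$. As $|G|$ is the ramification index, the claim follows.
\end{proof}

\begin{rem}
Here $S_W$ is not the spectrum of fixed points of $B$, because of the factor
$L_0$. So these extensions are not of the form considered in the definition of
tame and wild ramification in \cite{HR}. We will see in Lemma
\ref{lem:section} that this factor cannot be removed.
\end{rem}

\subsection{Strict elements} \label{subsec:strict}

To pass from the sphere to an arbitrary base, we have to allow parameters in
the structure constants. We view a graded commutative ring in even degrees as
a commutative differential graded ring with zero differential, and thus as a
commutative $H\Z$-algebra. The polynomial ring $\Zl[y]$ is not free in this
sense, but it is free up to a factor of $p^2$.

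\begin{prop} \label{prop:strict}
Let $C$ be a commutative $H\Zl$-algebra and let $a \in \pi_{2j}C$. There is a
map of commutative $H\Zl$-algebras $\Zl[y] \ra C$, with $|y| = 2j$, that sends
$y$ to $p^2a$.
\end{prop}
\begin{proof}
Give $y$ the weight $1$, and build $Y = \Zl[y]$ one weight at a time in weight
graded commutative $H\Zl$-algebras. Let $Y^{(1)}$ be free on $y$. For
$w \geq 2$ let $Q_w$ be the cofiber of $Y^{(w-1)} \ra Y$ in weight $w$, and
form $Y^{(w)}$ by attaching a cell along $\Sigma^{-1}Q_w$. Then
$Y = \colim_w Y^{(w)}$, and $Q_w$ is the weight $w$ part of the derived
indecomposables $\TAQ(Y;\Zl)$.

We claim that multiplication by $w$ is null on $Q_w$. Shifting weight $w$ by
$2jw$ is a symmetric monoidal automorphism of weight graded chain complexes,
so we may assume $j=0$ for this claim. The derived indecomposables are the
stabilization of the iterated bar constructions \cite{BM}. These can be
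computed in simplicial commutative rings, where the $k$-fold bar construction
of $Y$ is the derived symmetric algebra on $V = \Sigma^k\Zl$. Therefore
\[ Q_w \simeq \colim_k \Sigma^{-k}\, L\Sym^w(\Sigma^k\Zl). \]
Comultiplication followed by multiplication,
\[ L\Sym^w(V) \ra L\Sym^{w-1}(V) \otimes V \ra L\Sym^w(V), \]
is multiplication by $w$. The middle term is $2k$-connective. Hence $w$
annihilates the homology of $Q_w$. Every complex over $\Zl$ is equivalent to
the sum of its shifted homology groups, so the claim follows.

Put $d_0=1$ and $d_w = p^{2w}/(w!\,(w-1)!) \in \Zl$ for $w \geq 1$. For
$u,v \geq 1$ with $u+v=w$ we have
\begin{equation} \label{eq:ds}
\frac{d_ud_v}{w\,d_w} = \binom{w-1}{u}\binom{w-1}{v} \in \Z.
\end{equation}
So the groups $\Gamma_w = d_w\Zl$ form a weight graded ring $\Gamma$. We
construct a weight graded map $Y \ra \Gamma \otimes C$ with
$y \mapsto d_1 \otimes a$, where $C$ has weight zero.

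Suppose that the map is defined on $Y^{(w-1)}$. The obstruction to extending
it to $Y^{(w)}$ is a homotopy class of module maps
$\Sigma^{-1}Q_w \ra \Gamma_w \otimes C$. By \eqref{eq:ds}, replacing
$\Gamma_w$ with $w\Gamma_w$ gives a subring $\Gamma' \subset \Gamma$. As
$Y^{(w-1)}$ only has cells in weights less than $w$, our map lifts to
$\Gamma' \otimes C$. Hence the obstruction is divisible by $w$, and it
vanishes by the claim.

Finally, forget the weights and compose with the map induced by
$\bigoplus_w \Gamma_w \ra \Zl$. This sends $y$ to $d_1a = p^2a$.
\end{proof}

\subsection{Adjoining roots} \label{subsec:roots}

\begin{thm} \label{thm:roots}
Let $A$ be a $p$-local commutative ring spectrum, let $d \geq 1$ and
$e \geq 0$, and let
\[ f = x^d + a_1x^{d-1} + \cdots + a_d, \qquad |x| = 2e, \quad
   a_i \in \pi_{2ei}A. \]
For every $N \geq 5+(2+8e)(d-1)$ there is an augmented commutative $A$-algebra
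$B$, free of rank $d+1$ as an $A$-module, with an isomorphism of
$\pi_*A$-algebras
\[ \pi_*B \cong \pi_*A \ltimes_N \pi_*A[x]/(f). \]
In particular, $\pi_*B[1/p] \cong \pi_*A[1/p] \times \pi_*A[1/p][x]/(f)$.
\end{thm}
\begin{proof}
By base change we may assume that $A$ is the free commutative
$S_{(p)}$-algebra on the classes $a_1,\ldots,a_d$. It is connective.

Let $P = \Zl[a_1,\ldots,a_d]$. In $P[x]/(f)$ write
$x^ix^j = \sum_k s_{ij}^k x^k$ for $0 \leq i,j,k < d$. The polynomials
$s_{ij}^k \in P$ have total degree at most $d-1$ in the $a_l$. Therefore
\[ t_{ij}^k := p^{2(d-1)}s_{ij}^k \quad \text{lies in} \quad
   P' = \Zl[p^2a_1,\ldots,p^2a_d] \subset P. \]
The $t_{ij}^k$ are the structure constants of a non-unital commutative graded
$P'$-algebra $R'$ that is free on generators of degrees
$0,2e,\ldots,2e(d-1)$. Indeed, associativity and commutativity can be checked
over $P$.

Apply Proposition \ref{prop:strict} to each variable and take the coproduct.
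We obtain a map of commutative ring spectra $P' \ra H\Z \wedge A$ that sends
the generator $p^2a_l$ to the Hurewicz image of $p^2a_l$. Put
\[ X = \bigvee_{i=0}^{d-1}\Sigma^{2ei}A. \]
The base change of $R'$ is a non-unital commutative $H\Z \wedge A$-algebra
structure on $H\Z \wedge X$.

Let $\cE$ be the endomorphism operad of the $A$-module $X$. As $X$ is finite,
$H\Z \wedge \cE$ is the endomorphism operad of the $H\Z \wedge A$-module
$H\Z \wedge X$. So we have a map $\Com \ra H\Z \wedge \cE$. Its product is the
Hurewicz image of the map $m \colon X \wedge_A X \ra X$ with matrix entries
$t_{ij}^k \in \pi_*A$. All generators have even degree and
$t_{ij}^k = t_{ji}^k$, so $\tau m = m$. Moreover, $\cE(r)$ is
$(-\delta r)$-connective for $\delta = 2e(d-1)$.

By assumption $N' = N-2(d-1) \geq 5+4\delta$. Theorem \ref{thm:lift} gives a
non-unital commutative $A$-algebra structure on $X$ with product $p^{N'}m$.
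Its structure constants are $p^Ns_{ij}^k$. Set $B = A \vee X$.
\end{proof}

\begin{rem}
No condition is imposed on the discriminant of $f$ or on the power operations
of its coefficients. Examples are $x^p-p$ over $KU_p$, $x^p-u_1$ over a
Lubin--Tate spectrum of height at least two, and $x^4-\omega$ over
$ko_{(2)}$, where $\omega \in \pi_8ko$ is the Bott class.

If $A$ is connective and $e=0$, then $\pi_0\TAQ^A(B)$ is the module of
K\"ahler differentials of $\pi_0B$ over $\pi_0A$. Its base change along the
augmentation is $\pi_0A[x]/(f,p^N)$. So, unless $p$ is invertible in $A$, the
extension is ramified according to the test used in \cite{HR}.
\end{rem}

\section{Classifying ramification}

\subsection{Number fields} \label{subsec:fields}

For a $K(1)$-local commutative ring spectrum $C$, the ring $\pi_0C$ has an
endomorphism $\psi$ with $\psi(c) \equiv c^p$ modulo $p$ \cite{Ho}. Such an
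endomorphism is called a Frobenius lift. Its effect on orders is well known;
compare \cite{BdS}.

\begin{lem} \label{lem:section}
Let $\cO$ be a finite torsion-free $\Z_p$-algebra with a Frobenius lift
$\psi$. If $\cO'$ is a local factor of $\cO$ with residue field $k$, then
$\cO'$ is a $W(k)$-algebra and admits a surjection onto $W(k)$.
\end{lem}
\begin{proof}
The first claim is Hensel's lemma. For an idempotent $\epsilon$, the
idempotent $\psi(\epsilon)$ is congruent to $\epsilon$ modulo $p$ and hence
equals $\epsilon$. So $\psi$ restricts to $\cO'$. By Dwork's lemma there is a
ring map $\cO' \ra W(\cO')$ with ghost components
$(\mathrm{id},\psi,\psi^2,\ldots)$. Its composite with $W(\cO') \ra W(k)$
lifts the projection $\cO' \ra k$. It is a map of finite $\Z_p$-modules that
is surjective modulo $p$, so it is surjective.
\end{proof}

\begin{thm} \label{thm:fields}
Let $A$ be a connective commutative ring spectrum with $\pi_0A = \Z$ that
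admits a map of commutative ring spectra to $KU_p$ for every prime $p$, for
instance $S$, $ko$, $ku$ or $\tmf$. Let $K$ be a finite product of number
fields, and let $D$ be the product of the primes that ramify in $K$. The
following are equivalent.
\begin{enumerate}
\item There is a commutative $A$-algebra $B$ that is dualizable as an
  $A$-module and has $B \wedge_A H\Q \simeq HK$ as commutative ring spectra.
\item There is a commutative $A$-algebra $B$ that is free on generators of
  degree zero as an $A$-module, and such that $\pi_0B$ is an order in $K$
  containing $D^5\cO_K$.
\item For every prime $p$ and every prime $\mathfrak{P}$ of $\cO_K$ over $p$,
  there is an unramified prime $\mathfrak{q}$ of $\cO_K$ over $p$ whose
  residue degree divides that of $\mathfrak{P}$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1). Write $K_p = K \otimes \Q_p$. Condition (3) says that
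for every field factor $L$ of $K_p$ there is an unramified field factor $L_0$
that embeds into $L$.

Assume (1). The rationalization $B_\Q$ is a bounded below module over the
connective ring $A_\Q$, and its base change to $\pi_0A_\Q = \Q$ is $K$. Hence
$B_\Q$ is a free $A_\Q$-module on a basis of $\pi_0B_\Q = K$. The algebra
$C = B \wedge_A KU_p$ is dualizable over $KU_p$. It is therefore $K(1)$-local,
and $\pi_0C$ is a finite $\Z_p$-algebra with $\pi_0C[1/p] \cong K_p$. The
Frobenius lift of $\pi_0C$ preserves the torsion ideal, so it descends to the
quotient $\cO$ by this ideal, which is an order in $K_p$.

A field factor $L$ of $K_p$ is a factor of $\cO'[1/p]$ for some local factor
$\cO'$ of $\cO$, say with residue field $k$. By Lemma \ref{lem:section} the
field $L_0 = W(k)[1/p]$ is a factor of $\cO'[1/p]$ and embeds into $L$. This
proves (3).

Assume (3). By base change it suffices to prove (2) for $A=S$. Let $p$ divide
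$D$. Assign to every ramified factor $L$ of $K_p$ an unramified factor $L_0$
and an embedding $L_0 \ra L$. This gives a decomposition
\[ K_p = \prod_{L_0} (L_0 \times L'), \]
where $L_0$ runs through the unramified factors and the $L_0$-algebra $L'$ is
the product of the factors assigned to $L_0$. Let $W = \cO_{L_0}$. Theorem
\ref{thm:moore} provides a finite free commutative $S_W$-algebra whose ring
$\pi_0$ is $W \ltimes_5 \cO_{L'}$. Let $B_p$ be the product of these algebras.
It is free over $S_p$. By \eqref{eq:order}, $\pi_0B_p$ is an order in $K_p$
that contains $p^5(\cO_K \otimes \Z_p)$. As $S_p[1/p] \simeq H\Q_p$, we have
$B_p[1/p] \simeq HK_p$.

The ring $\cO_K[1/D]$ is \'etale over $\Z[1/D]$, so it lifts to an \'etale
$S[1/D]$-algebra $B'$. Truncation gives a map $B' \ra HK$. Define the
commutative ring spectrum $B$ as the pullback
\[ B = B' \times_{\prod_{p \mid D} HK_p} \prod_{p \mid D} B_p. \]
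It is bounded below. The map
$\cO_K[1/D] \oplus \prod_{p \mid D}\pi_0B_p \ra \prod_{p \mid D}K_p$ is
surjective, because $\cO_K[1/D]$ is dense in the target and the second summand
is open. By the Mayer--Vietoris sequence, the integral homology of $B$ is
concentrated in degree zero, where it is the ring
\[ \{ c \in \cO_K[1/D] : c \in \pi_0B_p \text{ for all } p \mid D \}. \]
This is an order in $K$ that contains $D^5\cO_K$. By the Hurewicz and
Whitehead theorems it is $\pi_0B$, and $B$ is a wedge of copies of $S$.
\end{proof}

We say that $K$ \emph{occurs} if it satisfies these conditions.

\begin{cor} \label{cor:fields}
\leavevmode
\begin{enumerate}
\item For every number field $F$, the algebra $\Q \times F$ occurs.
\item The only finite Galois extension of $\Q$ that occurs is $\Q$.
\item A cubic field occurs if and only if no prime is totally ramified in it.
  In particular, infinitely many cubic fields occur, among them the field
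  $\Q[x]/(x^3-x-1)$ of discriminant $-23$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $\mathfrak{q}$ in the factor $\Q$. In a Galois extension all
primes over $p$ are conjugate. So a Galois extension that occurs is everywhere
unramified, and (2) follows from Minkowski's theorem. In a cubic field a
ramified prime factors as $\mathfrak{P}^3$ or as
$\mathfrak{P}^2\mathfrak{q}$, with all residue degrees equal to one. This
gives the criterion in (3). The fields that satisfy it are those of
fundamental discriminant, and there are infinitely many of them by Davenport
and Heilbronn \cite{DH}.
\end{proof}

\begin{rem}
The passage to a suborder is necessary. If $B$ is a free $S$-algebra with
$\pi_0B = \cO_K$, then $\cO_K \otimes \Z_p$ has a Frobenius lift for all $p$.
Its local factors are discrete valuation rings, so they are unramified by
Lemma \ref{lem:section}. Hence $K$ is a product of copies of $\Q$. In the same
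way, Theorem \ref{thm:roots} fails with $N=0$ for $x^p-p$ over $KU_p$. We do
not claim that our exponents are optimal, and we do not determine which
individual orders lift.
\end{rem}

\subsection{Lubin--Tate spectra} \label{subsec:lt}

We end with the classification at an arbitrary height $n \geq 1$. Let
$E = E_n(k)$ be the Lubin--Tate spectrum over an algebraically closed field
$k$ of characteristic $p$. Let $F$ be the field of fractions of
$\pi_0E = W(k)[[u_1,\ldots,u_{n-1}]]$.

\begin{thm} \label{thm:lt}
For a non-zero finite \'etale $F$-algebra $K$ the following are equivalent.\begin{enumerate}
\item There is a commutative $E$-algebra $B$, dualizable as an $E$-module,
  with $\pi_0B \otimes_{\pi_0E} F \cong K$.
\item There is such an algebra $B$ that is finite and free as an $E$-module.
\item The field $F$ is a factor of $K$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (1). Assume (3) and write $K = F \times K'$. If $K'=0$,
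take $B=E$. Otherwise $K'$ is generated by one element, because $F$ is
infinite. After scaling the generator we have $K' = F[x]/(f)$ with $f$ monic
over $\pi_0E$. Theorem \ref{thm:roots} with $e=0$ now gives (2).

Assume (1). Then $B$ is a non-zero $K(n)$-local commutative ring spectrum. By
\cite[Theorem D]{BSY}, every such ring spectrum admits a map to $E_n(k')$ for
some algebraically closed field $k'$. By the functoriality of Lubin--Tate
rings, the composite $E \ra B \ra E_n(k')$ induces a field extension
$k \subset k'$ and, in suitable coordinates, the inclusion
\[ W(k)[[u_1,\ldots,u_{n-1}]] \subset W(k')[[u_1,\ldots,u_{n-1}]] \]
on $\pi_0$. The ring $\pi_0B$ is finite over $\pi_0E$. So every element in its
image is integral over $\pi_0E$, and has a finite orbit under
$\mathrm{Aut}(k'/k)$. The Witt components of its coefficients then have finite
orbits as well, and hence they lie in $k$. We obtain a $\pi_0E$-algebra map
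$\pi_0B \ra \pi_0E$, and thus an $F$-algebra map $K \ra F$. This proves (3).
\end{proof}

So no non-trivial field extension of $F$ is the generic fiber of a finite
commutative $E$-algebra, but every finite field extension of $F$ is a
component of one.

\end{document}
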